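\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{dsfont}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathds{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Trade-off between Simple and Cumulative Regret
in Finitely--Armed Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stochastic bandit problems in which a forecaster samples the arms
for $n$ rounds and then recommends one of them. Bubeck, Munos and Stoltz showed
that a cumulative regret of order $\epsilon(n)$ forces a simple regret of at
least $(\Delta/2)\,e^{-D\epsilon(n)}$ on some ordering of any given set of three
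or more Bernoulli distributions with distinct parameters below $1$. We prove
this theorem in a few lines. Two orderings are compared with a single
environment, in which the second best arm is kept and all other arms pay
nothing. The only tool is Jensen's inequality, used once. The proof gives an
explicit constant $D$ and allows ties among the suboptimal arms.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A forecaster facing several arms with unknown reward distributions can be judged
in two ways. Its cumulative regret measures what it loses while it samples the
arms. Its simple regret measures what is lost by adopting the arm it recommends
afterwards. The main result of Bubeck, Munos and Stoltz~\cite[Theorem~1]{BMS11}
is that these two criteria conflict. For instance, a forecaster with logarithmic
cumulative regret, such as UCB1~\cite{ACF02}, cannot make its simple regret
decay faster than polynomially, whereas uniform sampling makes it decay
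exponentially. The result is strong because the set of distributions is
prescribed: only their assignment to the arms is chosen against the forecaster.

\medskip
The conflict has been revisited since. Lattimore and
Szepesv\'ari~\cite[Chapter~33]{LS20} discuss it for strategies with
asymptotically optimal cumulative regret. Zhong, Cheung and
Tan~\cite[Section~5]{ZCT23} obtain explicit finite-time bounds from the chain
rule for Kullback--Leibler divergences and the Bretagnolle--Huber inequality.
Their bounds concern the worst case over a class of problems, rather than the
orderings of a prescribed set.

The closest argument to ours is the original one. From it we take the idea of
replacing arms by arms that always pay $0$, the comparison of likelihoods along
histories of null rewards (which \cite{BMS11} relates to~\cite{MT04}), and the
use of Jensen's inequality. Bounding the sum of two error probabilities by the
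mass that two distributions have in common is Le Cam's two-point method,
see~\cite[Chapter~2]{Tsy09}. Exchanging the best arm with another one is also a
known device for lower bounds on sample complexity, see~\cite{SJR17}.

Our contribution is to silence all arms but the second best \emph{at once}. This
yields one measure that lies below the distributions of the history under two
different orderings, and whose total mass is controlled by the cumulative
regret. The theorem follows directly.

\subsection*{Contents and structure of the paper}

Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:main} states and
proves the theorem, without relying on any of the works above.
Section~\ref{sec:comparison} compares the proof with the other available
arguments.

\section{Problem setup and notation}
\label{sec:setup}

There are $K$ arms. An environment is a vector $m = (m_1,\ldots,m_K) \in
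[0,1]^K$. Under $m$, the $s$--th pull of arm $i$ pays $X_{i,s}$, a Bernoulli
variable with parameter $m_i$, and all these variables are independent. As
in~\cite{BMS11}, the parameter $0$ is allowed. We write $\P_m$ and $\E_m$ for
the corresponding probability and expectation.

At round $t$, the forecaster pulls an arm $I_t$, observes its reward $Y_t$, and
recommends an arm $J_t$. Its choices may depend on the rewards observed so far
and on an auxiliary randomization $U$, which is independent of the $X_{i,s}$ and
whose distribution does not depend on $m$. With $m^* = \max_i m_i$, the
cumulative and the simple regret are
\[
R_n = \sum_{t=1}^n \bigl( m^* - m_{I_t} \bigr)
\qquad \mbox{and} \qquad
r_n = m^* - m_{J_n}~.
\]

The history at round $n$ is $W = (I_1,Y_1,\ldots,I_n,Y_n,J_n)$. For each of its
finitely many possible values $w = (i_1,y_1,\ldots,i_n,y_n,j)$, let $\pi(w)$ be
the probability, over $U$, that the forecaster pulls $i_1,\ldots,i_n$ and
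recommends $j$ when it is fed the rewards $y_1,\ldots,y_n$. The event
$\{ W = w \}$ means that $U$ has this property and that $n$ distinct variables
$X_{i,s}$, determined by $w$, take the values $y_1,\ldots,y_n$. By independence,
and with $0^0 = 1$,
\begin{equation}
\label{eq:lik}
\P_m(w) := \P_m \{ W = w \}
= \pi(w) \prod_{t=1}^n m_{i_t}^{y_t} \, (1-m_{i_t})^{1-y_t}~.
\end{equation}

\section{A small cumulative regret forces a large simple regret}
\label{sec:main}

The first assertion below is Theorem~1 of~\cite{BMS11}. The second one is a more
precise inequality that implies it.

\begin{theorem}[Main result]
\label{th:main}
Let $K \geq 3$. Consider a forecaster and a function
$\epsilon : \{1,2,\ldots\} \to \R$ such that
\begin{quote}
{\small each environment $m$ admits a constant $C_m \geq 0$ with
$\E_m R_n \leq C_m \, \epsilon(n)$ for all $n$.}
\end{quote}
Let $1 > \mu_1 > \mu_2 > \ldots > \mu_K \geq 0$ and $\Delta = \mu_1 - \mu_2$.
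Then
\begin{quote}
{\small there is a constant $D \geq 0$ such that, for every $n \geq 1$, some
ordering $m$ of $\mu_1,\ldots,\mu_K$ satisfies
\[
\E_m r_n \geq \frac{\Delta}{2} \, e^{-D \epsilon(n)}~.
\]}
\end{quote}
More precisely, define two orderings $a$, $b$ and an auxiliary environment $z$ by
\[
\begin{array}{ccccccccl}
a & = & ( & \mu_1, & \mu_2, & \mu_3, & \mu_4, \ldots, \mu_K & ) & , \\
b & = & ( & \mu_3, & \mu_2, & \mu_1, & \mu_4, \ldots, \mu_K & ) & , \\
z & = & ( & 0,     & \mu_2, & 0,     & 0, \ldots, 0         & ) & .
\end{array}
\]
Then every forecaster satisfies, for all $n \geq 1$,
\begin{equation}
\label{eq:main}
\E_a r_n + \E_b r_n \geq \Delta \, (1-\mu_1)^{\E_z R_n / \mu_2}~.
\end{equation}
\end{theorem}

Since $R_n \leq n$ always holds, and since UCB1 has a cumulative regret of the
form $A + B \ln n$ at most \cite[Theorem~1]{ACF02}, inequality~(\ref{eq:main})
gives at once the two usual consequences.

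\begin{corollary}[Exponential and polynomial lower bounds]
Let $\gamma = -\ln(1-\mu_1)/\mu_2$. For every forecaster, the larger of
$\E_a r_n$ and $\E_b r_n$ is at least $(\Delta/2)\,e^{-\gamma n}$. If
$\E_z R_n \leq A + B \ln n$, it is at least
$(\Delta/2)\,e^{-\gamma A}\,n^{-\gamma B}$.
\end{corollary}

The intuition is the following. Under $z$, a forecaster with a small cumulative
regret rarely leaves arm~$2$. Under $a$ or $b$, these few pulls may all return
$0$ by bad luck. The forecaster then sees exactly what it would see under $z$,
and its recommendation is wrong for $a$ or for $b$.

\begin{proof}[of Theorem~\ref{th:main}]
Fix $n$, and let $N = N(w)$ be the number of rounds $t \leq n$ with
$i_t \neq 2$.

\medskip
\textbf{Step 1} shows that for $m \in \{a,b\}$ and every history $w$,
\begin{equation}
\label{eq:minor}
\P_m(w) \geq (1-\mu_1)^{N(w)} \, \P_z(w)~.
\end{equation}
If an arm other than $2$ pays $1$ in $w$, then $\P_z(w) = 0$. Otherwise, each of
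the $N(w)$ rounds with $i_t \neq 2$ contributes to~(\ref{eq:lik}) a factor
$1 - m_{i_t} \geq 1-\mu_1$ under $m$ and a factor $1$ under $z$. The remaining
factors are the same under $m$ and $z$.

\medskip
\textbf{Step 2} sums over the histories. The best arm is $1$ under $a$ and $3$
under $b$, and any other recommendation costs at least $\Delta$. Since
$\ind_{\{j \neq 1\}} + \ind_{\{j \neq 3\}} \geq 1$, inequality~(\ref{eq:minor})
and Jensen's inequality give
\begin{align*}
\E_a r_n + \E_b r_n
& \geq \Delta \sum_w \Bigl( \ind_{\{j \neq 1\}} \, \P_a(w)
+ \ind_{\{j \neq 3\}} \, \P_b(w) \Bigr) \\
& \geq \Delta \, \E_z \bigl[ (1-\mu_1)^N \bigr]
\ \geq \ \Delta \, (1-\mu_1)^{\E_z N}~.
\end{align*}
Under $z$ we have $R_n = \mu_2 N$, where $\mu_2 > \mu_3 \geq 0$. This
is~(\ref{eq:main}). As $\E_z R_n \leq C_z \, \epsilon(n)$, one of $a$ and $b$
satisfies the first assertion with
\[
D = \frac{C_z}{\mu_2} \, \ln \frac{1}{1-\mu_1}~. \qquad \qed
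\]
\end{proof}

\begin{remark}[The ordering and the round]
The statement in~\cite{BMS11} leaves $n$ unquantified. Its proof bounds, for
each $n$, the maximum of $\E_m r_n$ over the orderings $m$, and this is the form
given above. No fixed ordering can serve for all $n$ in general: the
recommendation $J_n = 1 + (n \bmod K)$ has $r_n = 0$ infinitely often under
every ordering. Our proof does show that one fixed ordering, $a$ or $b$, serves
for infinitely many $n$. For a forecaster that treats the arms symmetrically,
$\E_m r_n$ is the same for all orderings, so that each of them serves for
all~$n$.
\end{remark}

\begin{remark}[What else the proof gives]
We only used that $1 > \mu_1 > \mu_2 > 0$ and that $\mu_i \leq \mu_2$ for
$i \geq 3$. In particular, all suboptimal arms may have the same positive mean,
a case excluded in~\cite{BMS11}.

Moreover, (\ref{eq:minor}) holds for every ordering with $\mu_2$ in second
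position. Take $K-1$ such orderings, one for each possible position of $\mu_1$.
Any recommendation is wrong for at least $K-2$ of them. Step~2, applied to the
sum of their simple regrets, thus improves $\Delta/2$ to $\Delta (K-2)/(K-1)$
with the same $D$.
\end{remark}

\section{Conclusions: Comparison with other arguments}
\label{sec:comparison}

The proof in~\cite{BMS11} has six steps. It averages over all $K!$ orderings and
attaches two modified environments to each. It then conditions successively on
two events of null rewards, bounds the probability of each event separately, and
pairs the permutations. Here there are three environments in all, and no
conditioning.

Removing the conditioning also repairs a point of that proof. Its Step~2
identifies the law of the history given that the best arm paid only zeros with
the law of the history when that arm has parameter $0$. These laws can differ
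when the allocation is adaptive. For example, let $n = 2$ and let the forecaster
start with arm~$2$. After a reward of $1$ it pulls arm~$1$ and recommends
arm~$2$; after a reward of $0$ it pulls arm~$2$ again and recommends arm~$1$.
Under $a$, given that arm~$1$ paid nothing, $J_2 \neq 1$ has probability
$\mu_2 (1-\mu_1)/(1-\mu_1\mu_2)$. When arm~$1$ has parameter $0$, this
probability is $\mu_2$, which is larger. Inequality~(\ref{eq:minor}) holds
history by history and needs no such identification.

\medskip
The standard modern route to bandit lower bounds goes through Kullback--Leibler
divergences~\cite{KCG16,GMS19,LS20}. Applied directly to $a$ and $b$, it does
not give the theorem. Indeed, a forecaster with sublinear regret pulls arm~$1$ a
linear number of times under $a$, so the divergence between the two laws of the
history grows at least linearly in $n$. One may instead compare $z$ with
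whichever of $a$ and $b$ has its best arm recommended less often under $z$. The
chain rule, the data-processing inequality and a lower bound on the binary
divergence then give a simple regret of at least
$(\Delta/4)\,(1-\mu_1)^{2\,\E_z N}$. This uses more tools than the proof above
and loses a factor of $2$ both in front and in the exponent.

\medskip
Finally, three environments are as few as possible. Two orderings are needed,
since a constant recommendation is perfect on any single one. The bound on the
cumulative regret must also be used on some environment that is not an ordering
of the given set. Indeed, a forecaster that knows $\mu_1$ and $\Delta$ can keep
$\E_m R_n$ bounded on all the orderings~\cite{BPR13}. If it recommends one of
its past pulls chosen uniformly at random, then $\E_m r_n = \E_m R_n / n$ tends
to $0$ on all of them, whereas the conclusion of the theorem with
$\epsilon \equiv 1$ would forbid this.

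\end{document}
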